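\documentclass[final]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\newcommand{\psir}{\psi_{\mathrm{r}}}
\newcommand{\psin}{\psi_{\mathrm{n}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator*{\mean}{mean}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
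\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{overview}{Overview}

\title[Optimal discretization rates for time-delay systems]{Optimal
  discretization rates for the $H^2$-norm and the $H^2$-optimal cost of
  time-delay systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Delay differential algebraic equations, $H^2$-norm, Lanczos tau
  method, incommensurate delays, optimal control, lower bounds}
\subjclass[2020]{65L03, 34K06, 34K40, 34K35, and 41A25}

\begin{document}

\begin{abstract}
We determine how fast the $H^2$-norm of a time-delay system can be approximated
by that of a delay-free discretization of dimension $D$. The answer depends on
the number $d$ of rationally independent delays. We construct a spline based
Lanczos tau method whose knots respect the ordering of the integer combinations
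of the delays. It preserves stability, and its error is at most
$\exp(-cD^{1/d}\log D)$ for systems of retarded type and
$\exp(-c(D\log D)^{1/d})$ for all delay differential algebraic systems of index
one with a finite strong $H^2$-norm, including those of neutral type. The
optimal cost of $H^2$ output feedback synthesis is shown to converge at the same
rates. We then prove that, for almost all delays, no discretization depending
holomorphically on the system matrices improves on either rate, apart from the
value of $c$. For systems of retarded type this holds for almost every
individual system. Finally, for arbitrary delays, we show that geometric
convergence is attainable if, and only if, the delays are commensurate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The response of a stable, linear, time-invariant system to white noise is
summarized by the $H^2$-norm of its transfer function $H$,
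\[
  \norm{H}_{H^2}=\Bigl(\frac1{2\pi}\int_{-\infty}^{\infty}
  \norm{H(i\omega)}_F^2\,d\omega\Bigr)^{1/2}.
\]
Without delays, this number follows from one Lyapunov equation, and its least
value over all stabilizing controllers from two Riccati equations
\citep{Zhou1996}. With delays, it is customary to apply the same equations to a
delay-free approximation, at a cost that is cubic in the dimension of the
latter. This article is about how large that dimension has to be.

\subsection{DDAEs and the rank of their delays}
We study systems of delay differential algebraic equations (DDAEs)
\begin{equation}\label{eq:ddae}
  E\dot x(t)=\sum_{k=0}^mA_kx(t-\tau_k)+Bv(t),\qquad z(t)=Cx(t),
\end{equation}
with $x(t)\in\CC^n$, delays $0=\tau_0<\tau_1<\dots<\tau_m$, and a possibly
singular $E$. This class contains systems of retarded and of neutral type, and
allows delays in the input and output. The transfer function is
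\[\textstyle
  G(s)=C\bigl(sE-\sum_{k=0}^mA_ke^{-\tau_ks}\bigr)^{-1}B .
\]
The difficulty of approximating $\norm{G}_{H^2}$ turns out to be decided by the
arithmetic of the delays.

\begin{definition}\label{def:rank}
The \emph{rank} $d$ of the delays is the dimension of their span over
$\mathbb{Q}$. Let $\tau'=(\tau'_1,\dots,\tau'_d)$ consist of $d$ rationally
independent delays and put
\[
  \delta(K)=\min\bigl(\{1\}\cup\{\abs{\alpha\cdot\tau'}:\alpha\in\ZZ^d,\
  0<\norm{\alpha}_\infty\le K\}\bigr).
\]
The delays are \emph{Diophantine} if $\log(1/\delta(K))=O(\log K)$ as
$K\to\infty$.
\end{definition}

Commensurate delays have rank one and are Diophantine. Almost every vector of
delays has rank $m$ and is Diophantine, by the Borel--Cantelli lemma. Algebraic
delays are Diophantine by Liouville's inequality.

Our results involve the two functions
\[
  \psir(D)=D^{1/d}\log D\qquad\text{and}\qquad\psin(D)=(D\log D)^{1/d}.
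\]
We show that a discretization of dimension $nD$ can reach an error of
$\exp(-c\,\psir(D))$ for retarded systems and $\exp(-c\,\psin(D))$ for neutral
ones, both for the norm and for the optimal cost. For Diophantine delays we show
that neither rate can be improved.

\subsection{Approximating the $H^2$-norm}
For commensurate delays, \citet{Jarlebring2011} obtain an explicit formula for
the norm from the delay Lyapunov equation. For other delays they discretize this
equation, and convergence is then limited by the lack of smoothness of its
solution \citep[see also][]{Michiels2019}. A recent account of this approach
\citep[section~6.1]{LyapMatrix2026} mentions one method of prescribed accuracy
for incommensurate delays. It is due to Egorov and Aleksandrova and concerns
scalar equations.

\citet{Vanbiervliet2011} instead take the norm of the pseudospectral
discretization of \citet{Breda2005}, and report third order convergence.
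\citet{PM2024} replace collocation by the Lanczos tau method of
\citet{ItoTeglas1986}. They identify its Legendre version with Pad\'e
approximation \citep[see also][]{Scholl2026} and observe super-geometric
convergence for a single delay. This is remarkable, as the transfer function
itself can in general only be approximated at an algebraic rate
\citep{Glover1991}.

The work closest to ours is that of \citet{PM2026}, who extend the tau method to
DDAEs of index one. For Legendre splines with their knots at the delays, they
prove preservation of stability and convergence of the norm, without a rate. In
their experiments the geometric convergence is lost when a second delay is
added. A single polynomial then gives order three for retarded systems and order
one for neutral systems, and splines gain a little over one order. It is natural
to ask whether some other discretization restores geometric convergence and, if
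not, what the best rate is. We answer both questions.

For optimal control, convergence of discretized Riccati equations goes back to
\citet{Gibson1983} and, for the tau method, to \citet{ItoTeglas1987}. We know of
no published exponential-type rate for the optimal cost, even with one delay.

\begin{overview}
Section~\ref{sec:prelim} fixes the class of systems and recalls the spline
discretization. In section~\ref{sec:norm} we choose the knots and prove the
error bound for the norm (Theorem~\ref{thm:norm}). Section~\ref{sec:synth}
extends it to the optimal cost (Theorem~\ref{thm:synth}). The matching lower
bounds are proved in section~\ref{sec:lower} (Corollary~\ref{cor:minimax} and
Theorem~\ref{thm:ae}), and section~\ref{sec:concl} concludes.
\end{overview}

\section{Preliminaries}\label{sec:prelim}
We write $\NN=\{0,1,\dots\}$ and $\abs{\alpha}=\norm{\alpha}_1$ for integer
vectors. The space $L^2$ on the imaginary axis is normed like $H^2$. It is the
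orthogonal sum of the Hardy spaces $H^2$ and $H^2_-$ of the right and left
half-planes, with projections $P_+$ and $P_-$. Recall that $w\in H^2$ satisfies
\begin{equation}\label{eq:pointwise}
  \norm{w(s)}_F\le\norm{w}_{H^2}\,\abs{2\re s}^{-1/2},\qquad \re s>0,
\end{equation}
and likewise for $H^2_-$.

\subsection{Admissible systems}
It is convenient to work with the gaps $\sigma_k=\tau_k-\tau_{k-1}>0$, which
have the same rank as the delays. For $y\in\CC^m$ let
\[\textstyle
  A(y)=A_0+\sum_{k=1}^mA_k\,y_1\cdots y_k,\quad M(s,y)=sE-A(y),\quad
  F(s,y)=CM(s,y)^{-1}B .
\]
With $y(s)=(e^{-\sigma_1s},\dots,e^{-\sigma_ms})$ we then have $G(s)=F(s,y(s))$.

We assume that~\eqref{eq:ddae} is of index at most one. After constant changes
of basis this means
\begin{equation}\label{eq:standard}
  E=\begin{pmatrix}I_{n-\nu}&0\\0&0\end{pmatrix},\qquad A_{0,22}=-I_\nu,
\end{equation}
where all matrices are partitioned in the same way as $E$.

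\begin{definition}\label{def:adm}
A system of the form~\eqref{eq:standard} is \emph{admissible} if
\begin{enumerate}
\item $M(s,y(s))$ is invertible for $\re s\ge0$, and
\item $A_{22}(y)$ is invertible and $C_2A_{22}(y)^{-1}B_2=0$ whenever
  $\norm{y}_\infty\le1$.
\end{enumerate}
It is \emph{retarded} if $I_\nu+A_{22}(y)$ is nilpotent for all $y$.
\end{definition}

Systems with $E=I_n$ are retarded, and remain so when input and output delays
are added through slack variables. Every system of index one whose strong
$H^2$-norm, in the sense of \citet{Gomez2022}, is finite is admissible; see
Theorem~2.3 and Lemma~3.1 of \citet{PM2026}. We shall only use
Definition~\ref{def:adm}.

\subsection{Spline based Lanczos tau methods}\label{ssec:spline}
Cut $[-\tau_m,0]$ into cells such that each $-\tau_k$ is a knot. The method of
\citet[section~5]{PM2026} represents the history by a continuous spline of
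degree $N$ and applies the Legendre tau method on each cell. Knots other than
the delays can be regarded as delays with a zero matrix. The result is a
descriptor system with $n(N+1)$ states per cell, whose matrices are affine in
those of~\eqref{eq:ddae}.

In the frequency domain, a cell of length $h$ acts as the diagonal Pad\'e
approximant $r_N(hs)$ of $e^{-hs}$ \citep[Theorem~4.2]{PM2024}, where
\[
  r_N(s)=\frac{p_N(-s)}{p_N(s)},\qquad
  p_N(s)=\sum_{j=0}^N\binom Nj\frac{(2N-j)!}{(2N)!}\,s^j .
\]
Let $\tilde y_k(s)$ be the product of the $r_N(hs)$ over the cells in
$[-\tau_k,-\tau_{k-1}]$. Eliminating the cells one by one shows that the
discretization has transfer function
\[
  \tilde G(s)=F(s,\tilde y(s)),
\]
and that the determinant of its pencil is a non-zero multiple of
\begin{equation}\label{eq:det}
  \det M(s,\tilde y(s))\prod_{\text{cells}}p_N(hs)^n .
\end{equation}
We need the following classical facts.

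\begin{lemma}\label{lem:pade}
For $\re s\ge0$ we have $p_N(s)\ne0$ and $\abs{r_N(s)}\le1$, with equality on
the imaginary axis. Moreover,
$\abs{r_N(s)-e^{-s}}\le\abs{s}^{2N+1}/(2N+1)!$ for these $s$.
\end{lemma}
\begin{proof}
The first statement is due to \citet{Birkhoff1965}. The polynomial $p_N$ is a
scaled reverse Bessel polynomial, and $\abs{p_N(i\omega)}^2$ is a polynomial in
$\omega^2$ with positive coefficients and constant term one
\citep[eq.~10.49.17]{DLMF}. The maximum principle for $1/p_N$ thus gives
$\abs{p_N(s)}\ge1$ for $\re s\ge0$. The bound now follows from the remainder
formula
\[
  p_N(s)e^{-s}-p_N(-s)=\frac{(-s)^{2N+1}(-1)^N}{(2N)!}
  \int_0^1t^N(1-t)^Ne^{-ts}\,dt,
\]
as the integral is at most $N!^2/(2N+1)!$ in modulus and $N!^2\le(2N)!$.
\end{proof}

\subsection{Expansions at infinity}\label{ssec:algebra}
Given $\eta>0$ and $R\ge1$, let $\WW_R$ consist of the series with matrix
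coefficients
\[
  f=\sum_{j\in\NN}\sum_{\alpha\in\ZZ^m}f_{j\alpha}\,s^{-j}y^\alpha
  \quad\text{for which}\quad
  \norm{f}_R=\sum_{j,\alpha}\norm{f_{j\alpha}}_2\,R^{-j}e^{\eta\abs{\alpha}}<\infty .
\]
This norm is complete and submultiplicative. It is preserved by the adjoint
$f^*=\sum f_{j\alpha}^*(-s)^{-j}y^{-\alpha}$, which is the pointwise adjoint
when $s$ is imaginary and all $\abs{y_k}=1$. We say that $f$ is of \emph{order}
$j_0$ if it only has terms with $j\ge j_0$. If $f$ is of order one, then
$\norm{f}_{R'}\le(R/R')\norm{f}_R$ for $R'\ge R$.

We call $f$ \emph{causal} if it only has terms with $\alpha\cdot\sigma\ge0$, and
\emph{anticausal} if it only has terms with $\alpha\cdot\sigma\le0$. Both
properties are preserved by products and limits. Since
$y(s)^\alpha=e^{-(\alpha\cdot\sigma)s}$, a causal series evaluated at $(s,y(s))$
is bounded and holomorphic for $\re s>0$ and $\abs{s}>R$, and continuous up to
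the imaginary axis. The same is true of an anticausal series in the left
half-plane.

\begin{lemma}\label{lem:symbol}
For an admissible system there are $\eta$ and $R$ such that, for $\abs{s}\ge R$
and $\norm{y}_\infty\le1$, the matrix $M(s,y)$ is invertible and $F(s,y)$ is the
sum of a series in $\WW_R$ of order one, with only $\alpha\in\NN^m$. If the
system is retarded, this series only has terms with $\abs{\alpha}\le\mu j$,
where $\mu$ depends on $m$ and $\nu$ alone. On a compact set of admissible
systems, $\eta$, $R$, and a bound on $\norm{F}_R$ can be chosen uniformly.
\end{lemma}
\begin{proof}
Dividing the first block row by $s$ gives
\begin{gather*}
  F(s,y)=C\bigl(M_0(y)-s^{-1}M_1(y)\bigr)^{-1}
  \begin{pmatrix}s^{-1}B_1\\B_2\end{pmatrix},\\
  M_0=\begin{pmatrix}I&0\\-A_{21}&-A_{22}\end{pmatrix},\qquad
  M_1=\begin{pmatrix}A_{11}&A_{12}\\0&0\end{pmatrix}.
\end{gather*}
The matrix $M_0(y)$ is invertible for $\norm{y}_\infty\le1$. By compactness
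there are $\eta$ and $R$ such that the inverse above is a bounded holomorphic
function of $(1/s,y)$ for $\abs{1/s}\le2/R$ and $\norm{y}_\infty\le e^{2\eta}$,
uniformly over a compact set of systems. Cauchy's estimates put the Taylor
series of $F$ in $\WW_R$. At $1/s=0$ its value is $-C_2A_{22}(y)^{-1}B_2=0$.

For a retarded system the Neumann series of $A_{22}(y)^{-1}$ terminates, so
$M_0^{-1}$ is a polynomial in $y$ of degree at most $m\nu$. The coefficient of
$s^{-j}$ in $\sum_js^{-j}(M_0^{-1}M_1)^jM_0^{-1}$ then has degree at most
$m(\nu+1)(j+1)$. As $F$ is of order one, $\mu=2m(\nu+1)$ will do.
\end{proof}

When the systems at hand are retarded, $\WW_R$ will denote only the series with
$\abs{\alpha}\le\mu j$. These are closed under products, adjoints, limits, and
the deletion of terms, which are the only operations we shall use.

\section{Computing the $H^2$-norm on an ordered mesh}\label{sec:norm}
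We first explain which property of the knots matters and construct small meshes
that have it. The second subsection contains the error analysis.

\subsection{Choosing the knots}
Take $\alpha,\alpha'\in\NN^m$ with $(\alpha-\alpha')\cdot\sigma\ge0$. Closing
the contour in the right half-plane gives
\[
  \Bigl\lVert\frac{y(s)^\alpha+y(s)^{\alpha'}}{s+1}\Bigr\rVert_{H^2}^2
  =1+y(1)^{\alpha-\alpha'} .
\]
The same identity holds with $\tilde y$ in place of $y$, provided that the
quotient $\tilde y^{\alpha-\alpha'}$ is stable. In that case the poor quality of
$\tilde y$ at high frequencies has no effect on the norm. With knots only at the
delays, however, this quotient typically has poles in both half-planes once
$\alpha-\alpha'$ has entries of both signs. The remedy is to build all gaps from
the same few cell lengths, so that the unstable factors cancel.

\begin{definition}\label{def:ordered}
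Let $\sigma=\sum_lh_lb_l$, with $h_l>0$ and non-zero $b_l\in\NN^m$. Consider a
mesh in which $[-\tau_k,-\tau_{k-1}]$ consists of $(b_l)_k$ cells of length
$h_l$ for each $l$, in any order. It is \emph{$K$-ordered} if, for all
$\alpha\in\ZZ^m$ with $\abs{\alpha}\le K$,
\[
  \alpha\cdot\sigma\ge0\quad\Longrightarrow\quad
  \alpha\cdot b_l\ge0\ \text{ for all } l .
\]
\end{definition}

Integer vectors that reproduce the signs of all small integer combinations of a
real vector are familiar from \citet{FrankTardos1987}. For the sizes we need, an
elementary argument suffices.

\begin{proposition}\label{prop:mesh}
There is a constant $c_0$, depending only on the delays, such that for every
$K\ge1$ there is a $K$-ordered mesh with at most $c_0K^{d-1}$ cells.
\end{proposition}
\begin{proof}
Fix $m-d$ linearly independent integer vectors orthogonal to $\sigma$, and let
$K_0\ge1$ bound their $1$-norms. It is enough to treat $K\ge K_0$. The
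polyhedral cone
\[
  \{x\in\RR^m:\alpha\cdot x\ge0\text{ for all }\alpha\in\ZZ^m\text{ with }
  \abs{\alpha}\le K\text{ and }\alpha\cdot\sigma\ge0\}
\]
contains $\sigma$ and lies in the non-negative orthant. It is orthogonal to the
$m-d$ fixed vectors, since these occur among the constraints with both signs. By
Carath\'eodory's theorem, $\sigma$ is a positive combination of at most $d$ of
its extreme rays.

The constraints that are active on an extreme ray have rank $m-1$. The ray is
thus orthogonal to the rows of an integer matrix of full rank, formed by the
$m-d$ fixed vectors and $d-1$ further vectors of $1$-norm at most $K$. The
signed maximal minors of this matrix give a generator $b_l\in\NN^m$, whose
entries are at most $K_0^{m-d}K^{d-1}$ by Hadamard's inequality. The number of
cells is $\sum_l\abs{b_l}\le dmK_0^{m-d}K^{d-1}$.
\end{proof}

Such a decomposition can be found by linear programming, and does not involve
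the system matrices.

\begin{example}
Let $(\tau_1,\tau_2)=(1,\varphi)$, with $\varphi$ the golden ratio. Then
\[
  \sigma=(1,\varphi^{-1})=\varphi^{-4}\,(5,3)+\varphi^{-5}\,(3,2),
\]
which gives a mesh of $13$ cells. Suppose $\alpha$ has inner products of
strictly opposite signs with $(5,3)$ and $(3,2)$. As these vectors form a basis
of $\ZZ^2$, one of $\pm(\alpha_2,-\alpha_1)$ is a positive integer combination
of them, so $\abs{\alpha}\ge13$. The mesh is therefore $12$-ordered. Larger
Fibonacci numbers give $K$-ordered meshes of $K+1$ cells in the same way.
\end{example}

For a target dimension $nD$, our method uses the mesh of
Proposition~\ref{prop:mesh} with
\begin{equation}\label{eq:params}
  \begin{aligned}
    K&=\lfloor c_1D^{1/d}\rfloor,& N&=K,&&\text{for retarded systems},\\
    K&=\lfloor c_1(D\log D)^{1/d}\rfloor,& N&=\lceil K/\log K\rceil,
    &&\text{otherwise}.
  \end{aligned}
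\end{equation}
In both cases $(N+1)K^{d-1}=O(c_1^dD)$. We fix $c_1>0$, depending only on the
delays, so small that the dimension is at most $nD$ for all large $D$.

\subsection{Convergence properties}\label{ssec:conv}
Fix a $K$-ordered mesh, a degree $N$, and a frequency $\rho\ge R$. The latter is
only used in the analysis. Put $\eps=\eps_1+\eps_2$, where
\begin{equation}\label{eq:eps}
  \eps_1=\frac{(\tau_m\rho)^{2N+1}}{(2N+1)!},\qquad
  \eps_2=\begin{cases}(R/\rho)^{K/\mu-2}&\text{in the retarded case},\\
    e^{-\eta K}&\text{otherwise}.\end{cases}
\end{equation}
In this section and the next, implied constants do not depend on the mesh, $K$,
$N$, or $\rho$.

\begin{lemma}\label{lem:monomial}
Let $\alpha\in\NN^m$, or let $\abs{\alpha}\le K$ and $\alpha\cdot\sigma\ge0$.
Then $\tilde y^\alpha$ is holomorphic and bounded by one for $\re s\ge0$, and
\[
  \abs{\tilde y(s)^\alpha-y(s)^\alpha}\le\abs{\alpha}\,\eps_1
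  \qquad\text{for }\re s\ge0,\ \abs{s}\le\rho .
\]
\end{lemma}
\begin{proof}
In both cases $n_l=\alpha\cdot b_l\ge0$ for all $l$, and
\[\textstyle
  \tilde y(s)^\alpha=\prod_lr_N(h_ls)^{n_l},\qquad
  y(s)^\alpha=\prod_l(e^{-h_ls})^{n_l}.
\]
All factors are bounded by one. By telescoping and Lemma~\ref{lem:pade}, the
difference is at most $\sum_ln_l(h_l\rho)^{2N+1}/(2N+1)!$. Now use
$h_l\le\tau_m$ and $\sum_ln_lh_l=\alpha\cdot\sigma\le\abs{\alpha}\tau_m$.
\end{proof}

We say that a function $f$ on the imaginary axis has the \emph{symbol}
$\hat f\in\WW_R$ if $f(i\omega)=\hat f(i\omega,y(i\omega))$ for almost all
$\abs{\omega}\ge R$. Given a choice of symbol, define
\[
  f^\sharp(i\omega)=\begin{cases}f(i\omega),&\abs{\omega}<\rho,\\
    \hat f(i\omega,\tilde y(i\omega)),&\abs{\omega}\ge\rho .\end{cases}
\]
As $\abs{\tilde y_k(i\omega)}=1$, the map $f\mapsto f^\sharp$ commutes with
sums, products, and adjoints, if symbols are combined accordingly. The
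difference $f^\sharp-f$ is in general only algebraically small in $\rho$. The
next lemma shows that integrals and projections nevertheless hardly notice it.

\begin{lemma}\label{lem:key}
Let $f$ have the symbol $\hat f\in\WW_R$.
\begin{enumerate}
\item If $\hat f$ is of order two, then
  $\int_{-\infty}^\infty(f^\sharp-f)(i\omega)\,d\omega=O(\eps)$.
\item If $\hat f$ is of order one and causal, then
  $\norm{P_-(f^\sharp-f)}_{L^2}=O(\eps)$. If it is of order one and anticausal,
  the same holds with $P_+$.
\end{enumerate}
The constants only depend on $\eta$, $R$, $\norm{\hat f}_R$, and the size of
$f$.
\end{lemma}
\begin{proof}
We may take $f$ scalar. Let $j_0=2$ in the first part and $j_0=1$ in the second.
The function $f^\sharp-f$ vanishes for $\abs{\omega}<\rho$, and elsewhere equals
\[\textstyle
  \sum_{j\ge j_0}\sum_\alpha f_{j\alpha}\,s^{-j}\Delta_\alpha(s),\qquad
  \Delta_\alpha=\tilde y^\alpha-y^\alpha,\quad s=i\omega .
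\]

Consider first the terms with $\abs{\alpha}>K$. Their sum is at most
$2\norm{\hat f}_R\,\eps_2\,(R/\abs{\omega})^{j_0}$ in modulus. In general this
follows from the weight $e^{\eta\abs{\alpha}}$. In the retarded case these terms
have $j>K/\mu$, so that $(R/\abs{\omega})^{j-j_0}\le(R/\rho)^{K/\mu-2}$. Their
contribution is therefore $O(\eps_2)$, in $L^1$ if $j_0=2$ and in $L^2$ if
$j_0=1$.

Next take a term with $\abs{\alpha}\le K$ and $\alpha\cdot\sigma\ge0$. For the
first part let $w=1$. For the second let $w$ be any stable, strictly proper
rational function with $\norm{w}_{H^2}=1$. By Lemma~\ref{lem:monomial},
$s^{-j}\Delta_\alpha w$ is holomorphic and $O(\abs{s}^{-2})$ for $\re s\ge0$ and
$\abs{s}\ge\rho$. Cauchy's theorem thus moves its integral over
$\abs{\omega}\ge\rho$ to the right semicircle of radius $\rho$. The integral of
$\abs{w}$ over this semicircle is $O(\rho)$, by~\eqref{eq:pointwise} in the
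second part. Hence
\[
  \Bigl\lvert\int_{\abs{\omega}\ge\rho}(s^{-j}\Delta_\alpha w)(i\omega)\,
  d\omega\Bigr\rvert=O(\abs{\alpha}\,\eps_1\,\rho^{1-j}),
\]
with an absolute constant. Since
$\sum\abs{f_{j\alpha}}\abs{\alpha}\rho^{1-j}\le R\norm{\hat f}_R/\eta$, these
terms contribute $O(\eps_1)$ in total. In the second part this bounds their
projection, because $\norm{P_-g}_{L^2}$ is the supremum of
$\frac1{2\pi}\abs{\int gw\,d\omega}$ over the admitted $w$.

Finally, $\Delta_\alpha(-s)=\Delta_{-\alpha}(s)$. The substitution $s\mapsto-s$
therefore deals with the terms with $\alpha\cdot\sigma<0$ in the first part, and
with the anticausal case in the second.
\end{proof}

By Lemma~\ref{lem:symbol}, $G$ has the symbol $F$. We now compare $G^\sharp$
with the actual discretization.

\begin{lemma}\label{lem:stable}
If the system is admissible and $\eps_1$ is sufficiently small, then the
discretization is stable and strictly proper, and $\tilde G-G^\sharp=O(\eps_1)$
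in both $L^2$ and $L^\infty$.
\end{lemma}
\begin{proof}
Let $\re s\ge0$, so that $\norm{\tilde y(s)}_\infty\le1$. For $\abs{s}\ge R$,
Lemma~\ref{lem:symbol} shows that $M(s,\tilde y(s))$ is invertible and that
$\tilde G(s)=O(1/\abs{s})$. For $\abs{s}\le R$, the inverse of $M(s,y(s))$ is
bounded, and $M(s,\tilde y(s))-M(s,y(s))=O(\eps_1)$ by
Lemma~\ref{lem:monomial}. For small $\eps_1$, the matrix $M(s,\tilde y(s))$ is
thus invertible there as well, and $\tilde G-G=O(\eps_1)$. Stability follows
from~\eqref{eq:det}.

For $R\le\abs{\omega}<\rho$ we apply Lemma~\ref{lem:monomial} to each term of
$F$, and find $\tilde G-G=O(\eps_1/\abs{\omega})$. For $\abs{\omega}\ge\rho$ we
have $\tilde G=G^\sharp$.
\end{proof}

\begin{theorem}\label{thm:norm}
Discretize an admissible system with the parameters~\eqref{eq:params}. There is
a $c>0$ such that, for all large $D$, the discretization is stable, has
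dimension at most $nD$, and satisfies
\[
  \bigl\lvert\norm{\tilde G}_{H^2}^2-\norm{G}_{H^2}^2\bigr\rvert
  \le\exp(-c\,\psi(D)),
\]
where $\psi=\psir$ for retarded systems and $\psi=\psin$ otherwise. The constant
$c$ and the threshold for $D$ are uniform over compact sets of admissible
systems with the given delays.
\end{theorem}
\begin{proof}
The function $\tr(GG^*)$ has a symbol of order two. Lemma~\ref{lem:stable} and
the first part of Lemma~\ref{lem:key} give, for small $\eps$,
\[
  \norm{\tilde G}_{H^2}^2=\norm{G^\sharp}_{L^2}^2+O(\eps)
  =\norm{G}_{H^2}^2+O(\eps).
\]
It remains to choose $\rho$. In the retarded case take $\rho=\sqrt N$.
Stirling's formula gives $\log(1/\eps_1)\sim N\log N$, while
$\log(1/\eps_2)\sim K\log K/(2\mu)$. Both are of the order of $\psir(D)$.
Otherwise take $\rho=R$. Then $\log(1/\eps_1)\sim2N\log N\sim2K$ and
$\log(1/\eps_2)=\eta K$, and both are of the order of $\psin(D)$.

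All constants depend on the system only through the quantities in
Lemma~\ref{lem:symbol}, the norms of its matrices, and a bound on
$M(s,y(s))^{-1}$ over a half-disc. These are uniform over compact sets.
\end{proof}

No Diophantine condition was needed. With a direct Lyapunov solver, $L$ correct
digits thus cost $O(n^3L^{3d})$ arithmetic operations, whereas a method of
algebraic order needs a number of operations exponential in $L$.

\section{$H^2$-optimal synthesis}\label{sec:synth}
By the uniformity in Theorem~\ref{thm:norm}, the least norm over a compact set
of admissible fixed-order designs converges at the same rate as the norm. In
this section we treat the harder problem of optimizing over all controllers.

For a stable plant, the Youla parametrization writes the stable closed loops as
$T_1+T_2QT_3$, where $T_1$, $T_2$, and $T_3$ are blocks of the plant and $Q$ is
stable. An unstable plant leads to a problem of the same form once a
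finite-dimensional stabilizing controller is known \citep[chapter~12]{Zhou1996}.
We therefore consider
\begin{equation}\label{eq:matching}
  \gamma=\min_{Q\in H^2}\norm{T_1+T_2QT_3}_{H^2},
\end{equation}
under the usual regularity conditions.

\begin{assumption}\label{ass:regular}
We have $T_1=G_1$, $T_2=T_2^\infty+G_2$, and $T_3=T_3^\infty+G_3$, where the
$G_l$ are transfer functions of admissible systems with delays
$\tau_1,\dots,\tau_m$. The constant $T_2^\infty$ and all $T_2(i\omega)$ have
full column rank. The constant $T_3^\infty$ and all $T_3(i\omega)$ have full row
rank.
\end{assumption}

Let $\tilde\gamma$ and $\tilde Q$ be the minimum and the minimizer when each
$G_l$ is replaced by its discretization. These are what the two Riccati
equations of the discretized plant deliver \citep[chapter~14]{Zhou1996}. We
speak of the retarded case if all three $G_l$ are retarded, and we choose $\eta$,
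$R$, and $\mu$ to suit all three.

\subsection{The optimal parameter at high frequencies}
Put $U=\vect T_1$, $V=T_3^T\otimes T_2$, and $q=\vect Q$, so that the cost is
$\norm{U+Vq}_{H^2}$. After a constant change of basis for $q$ we may assume that
$V^*V\to I$ as $\abs{\omega}\to\infty$. By Assumption~\ref{ass:regular}, $V^*V$
is uniformly positive definite on the axis. Hence there is a unique minimizer
$q\in H^2$, characterized by
\begin{equation}\label{eq:optimal}
  \zeta\coloneqq V^*(U+Vq)\in H^2_- .
\end{equation}

The functions $U$ and $V$ have symbols $\hat U$ and $\hat V$ by
Lemma~\ref{lem:symbol}. We show that $q$ and $\zeta$ have symbols too. The proof
uses the classical factorization of an element close to the identity in a
decomposing Banach algebra \citep{Clancey1981}, with the splitting known from
almost periodic factorization \citep{Bottcher2002}. We only apply it near
infinity, in the manner of the local parametrices of Riemann--Hilbert analysis
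\citep{Deift1993}.

\begin{proposition}\label{prop:structure}
For $R$ sufficiently large, $q$ has a causal symbol $\hat q$ and $\zeta$ has an
anticausal symbol $\hat\zeta$. Both are of order one, and
$\hat\zeta=\hat V^*(\hat U+\hat V\hat q)$.
\end{proposition}
\begin{proof}
Write $\hat V^*\hat V=I+Y$. As $Y$ is of order one, we can enlarge $R$ until
$\norm{Y}_R\le\frac14$. Let $\Pi_+$ keep the terms of a series with
$\alpha\cdot\sigma\ge0$, and let $\Pi_-$ keep the others. Neither increases the
norm. By the contraction principle, the equation
\[
  X=-\Pi_-\bigl((I+X)Y\bigr)
\]
has a solution in $\WW_R$, with $\norm{X}_R\le\frac13$. Define
\[
  \Gamma_-=I+X,\qquad
  \Gamma_+=\Gamma_-\hat V^*\hat V=I+\Pi_+\bigl((I+X)Y\bigr).
\]
Both are within $\frac13$ of the identity. By their Neumann series,
$\Gamma_+^{-1}$ is causal and $\Gamma_-^{-1}$ is anticausal, like $\Gamma_+$ and
$\Gamma_-$ themselves.

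Let $S=\Gamma_-\hat V^*\hat U$, which is of order one. Evaluating all series at
$(s,y(s))$, we define for $\abs{s}>R$
\[
  g(s)=\begin{cases}\Gamma_+q+\Pi_+S,&\re s>0,\\
    \Gamma_-\zeta-\Pi_-S,&\re s<0 .\end{cases}
\]
Each piece is holomorphic and attains its boundary values on the axis locally in
$L^2$. Multiplying~\eqref{eq:optimal} by $\Gamma_-$ gives
$\Gamma_-\zeta=S+\Gamma_+q$, so these boundary values agree. By Morera's
theorem, $g$ extends holomorphically to $\abs{s}>R$.

From~\eqref{eq:pointwise} we have $g(s)=O(\abs{\re s}^{-1/2}+\abs{s}^{-1})$.
Since $\abs{\re s}^{-1/2}$ is locally integrable, the mean value property on
discs of radius one shows that $g$ is bounded near infinity. It tends to zero
along the positive real axis. Hence $g(s)=\sum_{j\ge1}g_js^{-j}$ for
$\abs{s}>R$. This series is in $\WW_{2R}$, and it is both causal and anticausal.
After replacing $R$ by $2R$, the required symbols are
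\[
  \hat q=\Gamma_+^{-1}(g-\Pi_+S),\qquad\hat\zeta=\Gamma_-^{-1}(g+\Pi_-S).
\]
Indeed, $\Gamma_-\hat V^*(\hat U+\hat V\hat q)=S+\Gamma_+\hat q=\Gamma_-\hat\zeta$.
\end{proof}

\subsection{Convergence of the optimal cost}
The function $q^\sharp$ is now a nearly optimal choice for the discretized
problem.

\begin{theorem}\label{thm:synth}
Let Assumption~\ref{ass:regular} hold and use the
parameters~\eqref{eq:params}. There is a $c>0$ such that, for all large $D$,
\[
  \abs{\tilde\gamma^2-\gamma^2}\le\exp(-c\,\psi(D)),
\]
where $\psi=\psir$ in the retarded case and $\psi=\psin$ otherwise. On every
bounded frequency interval, $\tilde Q$ converges to the optimal $Q$ in $L^2$ at
the same rate.
\end{theorem}
\begin{proof}
Take $R$ as in Proposition~\ref{prop:structure}, so large that
$\norm{Y}_R\le\frac14$ and $[-R,R]$ contains the given interval. Choose $\rho$
as in the proof of Theorem~\ref{thm:norm}. Let $\tilde U$, $\tilde V$, and
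$\tilde q$ be the counterparts of $U$, $V$, and $q$ for the discretized problem.

The functions $U^\sharp$ and $q^\sharp$ are bounded in $L^2$, and $V^\sharp$ is
bounded in $L^\infty$, uniformly in $D$. By Lemma~\ref{lem:stable},
\[
  \norm{\tilde U-U^\sharp}_{L^2}+\norm{\tilde V-V^\sharp}_{L^\infty}=O(\eps).
\]
The matrix $V^{\sharp*}V^\sharp$ equals $V^*V$ for $\abs{\omega}<\rho$ and is at
least $\frac34I$ elsewhere. So, for large $D$, $\tilde V^*\tilde V$ is positive
definite, uniformly in $\omega$ and $D$.

As $P_-q=0$ and $P_+\zeta=0$, Proposition~\ref{prop:structure} and the second
part of Lemma~\ref{lem:key} give
\[
  \norm{P_-q^\sharp}_{L^2}+\norm{P_+\zeta^\sharp}_{L^2}=O(\eps).
\]
Let $q_0=P_+q^\sharp$. Then $q_0=q^\sharp+O(\eps)$ in $L^2$, and since
$\zeta^\sharp=V^{\sharp*}(U^\sharp+V^\sharp q^\sharp)$, we get
\[
  P_+\tilde V^*(\tilde U+\tilde Vq_0)=P_+\zeta^\sharp+O(\eps)=O(\eps).
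\]
The left hand side vanishes when $q_0$ is replaced by $\tilde q$. Subtract these
two relations and take the inner product with $q_0-\tilde q\in H^2$. Uniform
positivity yields $q_0-\tilde q=O(\eps)$, and so
\[
  \norm{\tilde q-q^\sharp}_{L^2}=O(\eps).
\]
This proves the second claim, as $q^\sharp=q$ for $\abs{\omega}<\rho$. Finally,
\[
  \tilde\gamma^2=\norm{(U+Vq)^\sharp}_{L^2}^2+O(\eps)=\gamma^2+O(\eps),
\]
by the first part of Lemma~\ref{lem:key} applied to $(U+Vq)^*(U+Vq)$.
\end{proof}

\section{Optimality of the rates}\label{sec:lower}
A lower bound needs some restriction on the method, since any value of the norm
is also the norm of a system with one state. We impose one that has nothing to
do with splines, or with approximating the exponential.

\begin{definition}\label{def:analytic}
Let a system with transfer function $G_a$ depend on a parameter $a$ in an open
subset of a complex Euclidean space. An \emph{analytic approximation of
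dimension $D$} is a descriptor system with at most $D$ states whose matrices are
holomorphic functions of $a$. If $\tilde G_a$ is its transfer function, its
error is
\[
  \err(a)=\bigl\lvert\norm{\tilde G_a}_{H^2}^2-\norm{G_a}_{H^2}^2\bigr\rvert .
\]
We put $\err(a)=\infty$ if its pencil is singular at a point of the closed right
half-plane, or if $\tilde G_a$ is not strictly proper.
\end{definition}

Tau, collocation, and Galerkin methods, with any basis and any mesh, have
matrices that are affine in the system matrices. So do methods that substitute
fixed rational functions for the delays. All of these are analytic.

\subsection{Two lemmas}
The first lemma quantifies the linear independence of delayed exponentials.

\begin{lemma}\label{lem:indep}
Let finitely many $t_l\ge0$ have mutual distances at least $\delta\in(0,1]$, let
$J\ge1$, and let $f(s)=\sum_l\sum_{j=0}^Jc_{lj}\,e^{-t_ls}(s+1)^{-j-1}$. Then
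\[
  \max_{l,j}\abs{c_{lj}}\le(4J/\delta)^{2J+2}\,\norm{f}_{H^2}.
\]
\end{lemma}
\begin{proof}
The impulse response of $f$ is
$\phi(t)=\sum c_{lj}(t-t_l)^je^{-(t-t_l)}/j!$, where each term is taken to be
zero for $t<t_l$. Its norm in $L^2(\RR)$ is $\norm{f}_{H^2}$, and $c_{lj}$ is
the jump of $(\frac{d}{dt}+1)^j\phi$ at $t_l$.

On each of the two intervals of length $\delta$ adjacent to $t_l$ we have
$\phi=e^{-(t-t_l)}p$, for a polynomial $p$ of degree at most $J$. There
$\abs{p}\le e\abs{\phi}$ and $(\frac{d}{dt}+1)^j\phi=e^{-(t-t_l)}p^{(j)}$.
Expanding $p$ in Legendre polynomials gives
$\norm{p}_\infty\le(J+1)\delta^{-1/2}\norm{p}_{L^2}$ on such an interval, and
Markov's inequality gives
$\norm{p^{(j)}}_\infty\le(2J^2/\delta)^j\norm{p}_\infty$. Hence
\[
  \abs{c_{lj}}\le2e(J+1)\,\delta^{-1/2}(2J^2/\delta)^J\norm{f}_{H^2},
\]
which implies the claim.
\end{proof}

The second is a standard form of the two constants theorem. For $x\in\RR^L$, let
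$\Omega(x,\rho)\subset\CC^L$ be the open polydisc with centre $x$ and radius
$\rho$, and let $\Sigma(x,\rho)$ be the real cube $x+(-\rho/4,\rho/4)^L$.

\begin{lemma}\label{lem:propagate}
There is a $\kappa>0$, depending only on $L$, such that every holomorphic $f$
with $\abs{f}\le1$ on $\Omega(x,\rho)$ satisfies
\[
  \sup_{\Omega(x,\rho/2)}\log\abs{f}\le\kappa\mean_{\Sigma(x,\rho)}\log\abs{f}.
\]
\end{lemma}
\begin{proof}
Take $L=1$, $x=0$, and $\rho=1$. Consider the disc of radius $\frac34$ slit
along $[-\frac14,\frac14]$. Its harmonic measure at $i/4$ dominates that of the
upper half-disc, whose density on the slit is bounded below by a positive
constant. By Harnack's inequality, the harmonic measure at every point of
modulus $\frac12$ thus dominates a fixed multiple of Lebesgue measure on the
slit \citep[see][chapter~4]{Ransford1995}. As $\log\abs{f}$ is subharmonic and
non-positive, the inequality follows on this circle, and inside it by the
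maximum principle. For general $L$, apply this to one variable after another.
\end{proof}

We shall apply it through polarization. Suppose $\err$ and $\norm{G_a}_{H^2}$
are locally bounded. The maps $a\mapsto G_a$ and $a\mapsto\tilde G_a$ into $H^2$
are then locally bounded, and holomorphic after evaluation at any $s$ with
$\re s>0$. They are therefore holomorphic. Hence
\begin{equation}\label{eq:kernel}
  e(a,a')=\inp{\tilde G_a}{\tilde G_{a'}}-\inp{G_a}{G_{a'}}
\end{equation}
is holomorphic in $(a,\bar a')$, and
\begin{equation}\label{eq:polar}
  f(u,w)=e(u+iw,\ \bar u+i\bar w)
\end{equation}
is holomorphic in $(u,w)$. For real $u$ and $w$ we have
$\abs{f(u,w)}=\err(u+iw)$.

\subsection{The worst case}
Two scalar equations suffice to obtain the lower bounds. Fix
$0<r\le1/(2d+2)$. For $\theta\in\{0,1\}$ and $a=(a_0,\dots,a_d)$ with
$\norm{a}_\infty<r$, let
\begin{equation}\label{eq:test}
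  G_a(s)=\Bigl(s+1-a_0-(s+1)^\theta\sum_{k=1}^da_ke^{-\tau'_ks}\Bigr)^{-1}.
\end{equation}
For $\theta=0$ this is a retarded equation. For $\theta=1$ it is a neutral one,
which is realized by the DDAE
\[\textstyle
  \dot x_1=-x_1+x_2,\qquad 0=a_0x_1-x_2+\sum_ka_kx_2(t-\tau'_k)+v,\qquad z=x_1 .
\]
For $\re s\ge0$ the denominator of $G_a$ is at least $\abs{s+1}/2$ in modulus.
Both families thus lie in compact sets of admissible systems, and
$\norm{G_a}_{H^2}^2\le2$.

The idea is to count dimensions. The Taylor coefficients of $a\mapsto G_a$ are
linearly independent, whereas those of a rational approximation soon become
dependent. The two therefore cannot have nearly the same inner products.

\begin{theorem}\label{thm:lower}
Let $K\ge J\ge1$ and $D\ge1$ be integers with
\[
  (K+1)^{d-1}(J+1)>(d+1)D .
\]
Put $J_0=(d+1)K$ and $J_1=J$. Then every analytic approximation of dimension $D$
of the family~\eqref{eq:test} satisfies
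\[
  \sup_a\err(a)\ge\exp\Bigl(-c\Bigl(K+J_\theta\log\frac{2K}{\delta(K)}\Bigr)\Bigr),
\]
where $c$ only depends on $d$ and $r$.
\end{theorem}
\begin{proof}
Let $e_*=\sup_a\err(a)$. We may assume $e_*\le1$. Then
$\norm{\tilde G_a}_{H^2}^2\le3$, so the kernel~\eqref{eq:kernel} is bounded by
$5$. Apply Lemma~\ref{lem:propagate} to $f/5$ on $\Omega(0,r/2)$, with $f$ as
in~\eqref{eq:polar}. Substituting $u=(a+\bar a')/2$ and $w=(a-\bar a')/(2i)$, we
find
\[
  \abs{e(a,a')}\le5(e_*/5)^\kappa\qquad
  \text{for }\norm{a}_\infty,\norm{a'}_\infty<r/4 .
\]
Write $G_a=\sum_\beta g_\beta a^\beta$ and
$\tilde G_a=\sum_\beta\tilde g_\beta a^\beta$. Cauchy's estimates give
\begin{equation}\label{eq:gram}
  \bigl\lvert\inp{\tilde g_\beta}{\tilde g_{\beta'}}
  -\inp{g_\beta}{g_{\beta'}}\bigr\rvert
  \le5\,(4/r)^{\abs{\beta}+\abs{\beta'}}(e_*/5)^\kappa .
\end{equation}

Let $\Lambda$ be the set of $\beta=(j,\alpha)$ with $0\le j\le J$ and
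$\alpha\in\{0,\dots,K\}^d$. Each has $\abs{\beta}\le L\coloneqq(d+1)K$. By
Cramer's rule, $\tilde G_a$ is a quotient of polynomials in $s$ of degree at
most $D$, with coefficients holomorphic in $a$. Let $\chi\ne0$ be the
denominator at $a=0$. By the quotient rule, $\chi^{L+1}\tilde g_\beta$ is a
polynomial of degree at most $(L+1)D$ for every $\beta\in\Lambda$. These
$\tilde g_\beta$ thus span a space of dimension at most
\[
  (L+1)D+1\le(d+1)(K+1)D<(K+1)^d(J+1)=\abs{\Lambda}.
\]
Consequently $\sum_{\beta\in\Lambda}\lambda_\beta\tilde g_\beta=0$ for some
coefficients with $\max\abs{\lambda_\beta}=1$. By~\eqref{eq:gram},
\begin{equation}\label{eq:small}
  \Bigl\lVert\sum_{\beta\in\Lambda}\lambda_\beta g_\beta\Bigr\rVert_{H^2}^2
  \le5\,\abs{\Lambda}^2(4/r)^{2L}(e_*/5)^\kappa .
\end{equation}

On the other hand, expanding~\eqref{eq:test} in a geometric series gives
\[
  g_{(j,\alpha)}(s)=\frac{(j+\abs{\alpha})!}{j!\,\alpha_1!\cdots\alpha_d!}\;
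  \frac{e^{-(\alpha\cdot\tau')s}}{(s+1)^{1+j+(1-\theta)\abs{\alpha}}} .
\]
The multinomial coefficient is at least one. Distinct $\alpha$ give shifts
$\alpha\cdot\tau'$ that are at least $\delta(K)$ apart. For fixed $\alpha$,
distinct $j$ give distinct powers of $s+1$, and these powers are at most
$J_\theta+1$. By Lemma~\ref{lem:indep}, the left hand side of~\eqref{eq:small}
is at least $(4J_\theta/\delta(K))^{-4J_\theta-4}$. Taking logarithms completes
the proof.
\end{proof}

Let $e_\theta(D)$ be the infimum of $\sup_a\err(a)$ over all analytic
approximations of dimension $D$ of the family~\eqref{eq:test}. We write
$\asymp$ for equality up to constant factors as $D\to\infty$.

\begin{corollary}\label{cor:minimax}
If the delays are Diophantine of rank $d$, then
\[
  \log\frac1{e_0(D)}\asymp D^{1/d}\log D\qquad\text{and}\qquad
  \log\frac1{e_1(D)}\asymp(D\log D)^{1/d},
\]
and both orders are attained by the method of section~\ref{sec:norm}. For
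arbitrary delays and either $\theta$, the error $e_\theta(D)$ decays at least
geometrically if, and only if, the delays are commensurate.
\end{corollary}
\begin{proof}
The upper bounds on $e_\theta(D)$ are Theorem~\ref{thm:norm}. For the lower
bounds we use Theorem~\ref{thm:lower} and $\log(2K/\delta(K))=O(\log K)$. For
$\theta=0$, take $J=K=\lceil((d+1)D)^{1/d}\rceil$. For $\theta=1$, take
$K=\lceil c_2\psin(D)\rceil$ and $J=\lceil K/\log K\rceil$. Then $K^{d-1}J$ is
at least a fixed multiple of $c_2^dD$ for large $D$, so a large enough $c_2$
meets the hypothesis of the theorem.

If $d=1$, both rates are faster than geometric. If $d\ge2$, restrict the family
to $a_3=\dots=a_d=0$. Theorem~\ref{thm:lower} applies to it with $d=2$, as its
proof only uses the independence of the $\tau'_k$. Let $K+1$ run through the
denominators of the continued fraction convergents of $\tau'_1/\tau'_2$. Their
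best approximation property gives
$\abs{\alpha_1\tau'_1+\alpha_2\tau'_2}\ge\tau'_2/(2K+2)$ for
$0<\norm{\alpha}_\infty\le K$. Take $J=K$ and the largest $D$ with
$3D<(K+1)^2$. We obtain $e_\theta(D)\ge\exp(-c\sqrt D\log D)$ for infinitely
many $D$.
\end{proof}

The norm of $G$ is the optimal cost~\eqref{eq:matching} for
$T_1=\binom{G}{0}$, $T_2=\binom{0}{I}$, and $T_3=I$. Hence no analytic
discretization of the $G_l$ improves on the rates of Theorem~\ref{thm:synth}
either.

\subsection{Almost every system}
For retarded systems the lower bound is not confined to a few bad examples. Let
$\mathcal{S}$ be the set of exponentially stable systems~\eqref{eq:ddae} with
$E=I_n$, given delays, and given numbers of inputs and outputs. It is an open
subset of the complex vector space of tuples $(A_0,\dots,A_m,B,C)$.

\begin{theorem}\label{thm:ae}
Let the delays be Diophantine. For each $D$, let $\err_D$ be the error of an
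analytic approximation of dimension $nD$ on $\mathcal{S}$. Suppose that
$\limsup_D\sup\err_D<\infty$ on every compact subset of $\mathcal{S}$. Then for
almost every system in $\mathcal{S}$ there is a $c$ such that
\[
  \err_D\ge\exp(-c\,\psir(D))\qquad\text{for infinitely many }D .
\]
\end{theorem}
\begin{proof}
Identify systems with points of $\RR^L$ through their real and imaginary parts.
Let $x_0$ be the system with $A_0=-I_n$ and $A_1=\dots=A_m=0$, in which $B$ and
$C$ have a one in their upper left corner and zeroes elsewhere. Perturbing the
upper left entries of the $A_k$ gives the family~\eqref{eq:test} with
$\theta=0$.

Every $x\in\mathcal{S}$ can be joined to $x_0$ within $\mathcal{S}$. Indeed,
replacing $A_0$ by $A_0-tI_n$ and $A_k$ by $e^{-t\tau_k}A_k$ shifts all
characteristic roots by $-t$. For large $t$ the term $-tI_n$ dominates the
others in norm, which can then be scaled to zero without losing stability. It
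remains to move $t$ to one and to adjust $B$ and $C$.

Along such a path choose points $x_0,x_1,\dots,x_p=x$, with $p\ge1$, and a
radius $\rho$, such that $\norm{x_{l+1}-x_l}_\infty\le\rho/4$. We take $\rho$ so
small that, for large $D$, the functions $f_D$ of~\eqref{eq:polar} are
holomorphic on all $\Omega(x_l,\rho)$ and bounded there by some $M$ independent
of $D$. Corollary~\ref{cor:minimax}, with $r\le\rho/4$, gives
\[
  \sup_{\Sigma(x_0,\rho)}\log(\abs{f_D}/M)\ge-c\,\psir(D).
\]
Since $\Sigma(x_l,\rho)\subset\Omega(x_{l+1},\rho/2)$,
Lemma~\ref{lem:propagate} turns such a bound on the supremum over one cube into
a bound on the mean, and hence the supremum, over the next. After $p$ steps we
have
\[
  \mean_{\Sigma(x,\rho)}\frac{\log(M/\err_D)}{\psir(D)}\le c\,\kappa^{-p}
\]
for all large $D$. The integrand is non-negative. By Fatou's lemma, its lower
limit as $D\to\infty$ is finite almost everywhere in $\Sigma(x,\rho)$. Countably
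many such cubes cover $\mathcal{S}$.
\end{proof}

\section{Conclusions}\label{sec:concl}
The accuracy with which a delay-free model can reproduce the $H^2$-norm of a
time-delay system is set by the rank of the delays. The spline based Lanczos tau
method converges root-exponentially for every admissible DDAE, once its knots
respect the ordering of the integer combinations of the delays
(Theorem~\ref{thm:norm}). So does the optimal cost obtained from the discretized
Riccati equations (Theorem~\ref{thm:synth}).

For Diophantine delays these rates are optimal among all analytic
discretizations, including the logarithmic factor that separates retarded from
neutral systems (Corollary~\ref{cor:minimax} and Theorem~\ref{thm:ae}). The
algebraic rates seen in earlier experiments are therefore a property of the
meshes that were used. The loss of geometric convergence for incommensurate
delays, by contrast, cannot be avoided.

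Some questions remain. We have not determined the best constant $c$, nor the
exact rate for delays that are not Diophantine. Theorem~\ref{thm:synth} concerns
the optimal cost and the optimal parameter on bounded frequency intervals; it
does not estimate the performance of the resulting finite-order controller on
the original plant. Finally, our results are asymptotic and assume exact
arithmetic. Numerical experiments are needed to find the accuracy at which
ordered meshes overtake the existing ones.

\begin{thebibliography}{99}
\small

\bibitem[arXiv:2612.07226(2026)]{LyapMatrix2026}
\emph{Delay Lyapunov matrix and the exponential test functions framework}
(2026). Preprint, arXiv:2612.07226.

\bibitem[Birkhoff and Varga(1965)]{Birkhoff1965}
Birkhoff, G. and Varga, R.~S. (1965). Discretization errors for well-set Cauchy
problems.~I. \emph{J. Math. and Phys.} 44, 1--23.

\bibitem[B\"ottcher et~al.(2002)]{Bottcher2002}
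B\"ottcher, A., Karlovich, Yu.~I., and Spitkovsky, I.~M. (2002).
\emph{Convolution Operators and Factorization of Almost Periodic Matrix
Functions}. Birkh\"auser.

\bibitem[Breda et~al.(2005)]{Breda2005}
Breda, D., Maset, S., and Vermiglio, R. (2005). Pseudospectral differencing
methods for characteristic roots of delay differential equations. \emph{SIAM J.
Sci. Comput.} 27, 482--495.

\bibitem[Clancey and Gohberg(1981)]{Clancey1981}
Clancey, K. and Gohberg, I. (1981). \emph{Factorization of Matrix Functions and
Singular Integral Operators}. Birkh\"auser.

\bibitem[Deift and Zhou(1993)]{Deift1993}
Deift, P. and Zhou, X. (1993). A steepest descent method for oscillatory
Riemann--Hilbert problems. Asymptotics for the MKdV equation. \emph{Ann. of
Math.} 137, 295--368.

\bibitem[Frank and Tardos(1987)]{FrankTardos1987}
Frank, A. and Tardos, \'E. (1987). An application of simultaneous Diophantine
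approximation in combinatorial optimization. \emph{Combinatorica} 7, 49--65.

\bibitem[Gibson(1983)]{Gibson1983}
Gibson, J.~S. (1983). Linear-quadratic optimal control of hereditary
differential systems: infinite dimensional Riccati equations and numerical
approximations. \emph{SIAM J. Control Optim.} 21, 95--139.

\bibitem[Glover et~al.(1991)]{Glover1991}
Glover, K., Lam, J., and Partington, J.~R. (1991). Rational approximation of a
class of infinite-dimensional systems II: optimal convergence rates of
$L_\infty$ approximants. \emph{Math. Control Signals Systems} 4, 233--246.

\bibitem[Gomez et~al.(2022)]{Gomez2022}
Gomez, M.~A., Jungers, R.~M., and Michiels, W. (2022). On the strong $H_2$ norm
of differential algebraic systems with multiple delays: finiteness criteria,
regularization and computation. \emph{IEEE Trans. Automat. Control} 67,
121--133.

\bibitem[Ito and Teglas(1986)]{ItoTeglas1986}
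Ito, K. and Teglas, R. (1986). Legendre-tau approximations for functional
differential equations. \emph{SIAM J. Control Optim.} 24, 737--759.

\bibitem[Ito and Teglas(1987)]{ItoTeglas1987}
Ito, K. and Teglas, R. (1987). Legendre-tau approximation for functional
differential equations part II: the linear quadratic optimal control problem.
\emph{SIAM J. Control Optim.} 25, 1379--1408.

\bibitem[Jarlebring et~al.(2011)]{Jarlebring2011}
Jarlebring, E., Vanbiervliet, J., and Michiels, W. (2011). Characterizing and
computing the $H_2$ norm of time-delay systems by solving the delay Lyapunov
equation. \emph{IEEE Trans. Automat. Control} 56, 814--825.

\bibitem[Michiels and Zhou(2019)]{Michiels2019}
Michiels, W. and Zhou, B. (2019). Computing delay Lyapunov matrices and $H_2$
norms for large-scale problems. \emph{SIAM J. Matrix Anal. Appl.} 40, 845--869.

\bibitem[Olver et~al.(2010)]{DLMF}
Olver, F.~W.~J., Lozier, D.~W., Boisvert, R.~F., and Clark, C.~W., eds. (2010).
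\emph{NIST Handbook of Mathematical Functions}. Cambridge University Press.

\bibitem[Provoost and Michiels(2024)]{PM2024}
Provoost, E. and Michiels, W. (2024). The Lanczos tau framework for time-delay
systems: Pad\'e approximation and collocation revisited. \emph{SIAM J. Numer.
Anal.} 62; arXiv:2403.03895.

\bibitem[Provoost and Michiels(2026)]{PM2026}
Provoost, E. and Michiels, W. (2026). Computing and optimizing the $H^2$-norm of
delay differential algebraic systems. Preprint, arXiv:2603.10734.

\bibitem[Ransford(1995)]{Ransford1995}
Ransford, T. (1995). \emph{Potential Theory in the Complex Plane}. Cambridge
University Press.

\bibitem[Scholl(2026)]{Scholl2026}
Scholl, T.~H. (2026). On a state-space realization of Pad\'e approximations for
linear systems with a delay: the Legendre-tau discretization. Preprint,
arXiv:2612.08400.

\bibitem[Vanbiervliet et~al.(2011)]{Vanbiervliet2011}
Vanbiervliet, J., Michiels, W., and Jarlebring, E. (2011). Using spectral
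discretisation for the optimal $H_2$ design of time-delay systems.
\emph{Internat. J. Control} 84.

\bibitem[Zhou et~al.(1996)]{Zhou1996}
Zhou, K., Doyle, J.~C., and Glover, K. (1996). \emph{Robust and Optimal
Control}. Prentice Hall.

\end{thebibliography}

\end{document}
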